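\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{\sc Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{The predual of $H^\infty$ has the weak fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47H10; Secondary 46B20, 30H05, 43A17}
\keywords{Nonexpansive map, weak fixed point property, normal structure, Hardy space, Lipschitz-free space.}

\begin{document}

\begin{abstract}
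We prove that $L^1/H^1_0$ has weak normal structure, and hence the weak fixed point property, although it contains an isomorphic copy of $L^1$. We then show that the circle is the only non-trivial compact abelian group with ordered dual for which the corresponding quotient has the weak fixed point property. Finally, we show that a Lipschitz-free space has this property exactly when it has the Schur property.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle with normalized Lebesgue measure $m$. Let $H^p\subseteq L^p=L^p(\T)$ be the Hardy spaces, and let $H^1_0$ consist of the functions in $H^1$ with integral zero. The quotient $L^1/H^1_0$ is the predual of $H^\infty$ under the pairing
\[\langle f,[\rho]\rangle=\int f\rho\,dm,\]
where $[\rho]$ denotes the coset of $\rho\in L^1$ (see \cite{Pel} for the background).

We shall be concerned with three properties. A Banach space $X$ has
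\begin{enumerate}
\item the \emph{weak fixed point property} (briefly, w-FPP) if every nonexpansive self-map of a nonempty weakly compact convex subset of $X$ has a fixed point;
\item \emph{weak normal structure} if every weakly compact convex set $K\subseteq X$ with more than one point contains a point $x$ with $\sup_{y\in K}\|x-y\|<\diam K$;
\item the \emph{Schur property} if weakly convergent sequences in $X$ converge in norm.
\end{enumerate}
The third property implies the second, and the second implies the first by Kirk's theorem \cite{Kirk}. In 1981 Alspach \cite{Als} showed that $L^1$ fails the w-FPP, while Maurey \cite{Mau} showed that $H^1$ has it. This leaves the question of the last term in the exact sequence
\[0\longrightarrow H^1_0\longrightarrow L^1\longrightarrow L^1/H^1_0\longrightarrow 0.\]
We have found no answer to this question in the literature, nor an explicit statement of it. The w-FPP has recently been established for all reflexive spaces \cite{OAI}, for spaces with the Radon--Nikod\'ym property (see \cite[Section~6]{Bar}, where this is quoted from a note of Tanaka), and for spaces isomorphic to subspaces of $c_0$ \cite{Bar}. None of these theorems applies here, because $L^1/H^1_0$ contains an isomorphic copy of $L^1$ by a theorem of Bourgain \cite{Bou}. In Section 2, we answer the question affirmatively by proving that $L^1/H^1_0$ has weak normal structure.

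Hardy spaces can be defined on any compact abelian group whose dual is totally ordered (see \cite{HL} and \cite[Chapter~8]{Rud}), and much of the classical theory carries over. In Section 3, we prove that our theorem does not: the quotient fails the w-FPP on every such group other than the circle and the trivial group. Some of these quotients are smooth, so they contain no isometric copy of $L^1$ and Alspach's theorem cannot be applied to them directly. We show instead that his construction survives a suitable perturbation.

Spaces of Lipschitz functions also have natural preduals which may contain $L^1$. By \cite[Theorem~C and Section~4]{AGPP}, a Lipschitz-free space either has the Schur property or contains $(1+\varepsilon)$-isomorphic copies of $L^1$ for every $\varepsilon>0$. In Section 4, we obtain an isometric copy in the second case. This gives a metric characterization of the Lipschitz-free spaces with the w-FPP.

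\subsection*{Notations}
The closed unit ball of a Banach space $X$ is denoted by $B_X$. A \emph{contraction} is a real-linear operator of norm at most one. The space of real-valued integrable functions on a measure space $\Omega$ is denoted by $L^1_\R(\Omega)$. If $\Omega$ is a probability space, a positive operator $B$ on $L^1_\R(\Omega)$ is called a \emph{Markov operator} if $B1=1$ and $\int Bh=\int h$ for all $h$. Such an operator does not increase the $L^1$-norm or the $L^\infty$-norm.

We use the Dunford--Pettis theorem without further mention: on a probability space, a subset of $L^1$ is relatively weakly compact if and only if it is bounded and uniformly integrable.

\section{$L^1/H^1_0$ has weak normal structure}

Throughout this section $X=L^1/H^1_0$. Our plan is to lift a diametral sequence to a uniformly integrable family in $L^1$, and to pass to the weak limit in the equation satisfied by the norming functionals.

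The first three lemmas provide the lifting. They are versions of Havin's lemma and of the known description of weakly compact subsets of $X$ (see \cite{Cha}, \cite{Del} and \cite[Section~7]{Pel}). We prove them in the form that we need.

\begin{lem}\label{cutoff}
For every measurable set $E\subseteq\T$ and every $\lambda>0$, there exists $u\in B_{H^\infty}$ such that $|u|=e^{-\lambda}$ on $E$ and $\|1-u\|_1\le 2\lambda\sqrt{m(E)}$.
\end{lem}

\begin{proof}
Let $v$ be the conjugate function of $1_E$ and put $u=\exp(-\lambda(1_E+iv))$. Then $u\in H^\infty$ and $|u|=\exp(-\lambda1_E)$. The estimate follows from $\|v\|_2\le\|1_E\|_2$ and the inequality $|1-e^{-w}|\le|w|$ for $\re w\ge0$.
\end{proof}

\begin{lem}\label{hump}
Let $(y_n)$ be a relatively weakly compact sequence in $X$. If $(F_n)$ is bounded in $H^\infty$ and tends to $0$ in measure, then $\langle F_n,y_n\rangle\to0$.
\end{lem}

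\begin{proof}
Suppose not. After scaling and passing to a subsequence, we have $\|F_n\|_\infty\le1$ and $|\langle F_n,y_n\rangle|\ge2\delta>0$ for all $n$. Write $y_n=[\rho_n]$. By Lemma \ref{cutoff}, we can inductively pass to a further subsequence and choose $u_j\in B_{H^\infty}$ so that, with $E_j=\{|F_j|>2^{-j}\}$,
\[|u_j|\le2^{-j}\ \text{ on }E_j\qquad\text{and}\qquad\int|1-u_j||\rho_i|\,dm\le2^{-j}\delta\quad\text{for all }i<j.\]
For $i\le N$, set
\[G_{i,N}=F_i\prod_{i<j\le N}u_j.\]
Since $|1-\prod u_j|\le\sum|1-u_j|$, we have $|\langle G_{i,N},y_i\rangle|\ge\delta$.

We claim that $\sum_{i\le N}|G_{i,N}|\le3$ almost everywhere. At a given point, let $j\le N$ be the largest index such that the point lies in $E_j$, with $j=0$ if there is none. Each term with $i>j$ is at most $2^{-i}$, the term with $i=j$ is at most $1$, and each term with $i<j$ is at most $2^{-j}$. This proves the claim.

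Let $G_i$ be the weak$^*$ limit of $(G_{i,N})_N$ along a fixed free ultrafilter. Then $|\langle G_i,y_i\rangle|\ge\delta$, and $\sum_i|\langle G_i,y\rangle|\le3\|y\|$ for every $y\in X$. Thus $y\mapsto(\langle G_i,y\rangle)_i$ is a bounded operator from $X$ to $\ell^1$. As $\ell^1$ has the Schur property, the image of $(y_n)$ is relatively norm compact. Hence $\langle G_i,y_i\rangle\to0$, a contradiction.
\end{proof}

\begin{lem}\label{lift}
Let $(y_n)$ be a relatively weakly compact sequence in $X$. If $y_n=[\rho_n]$ and $\|\rho_n\|_1-\|y_n\|\to0$, then $(\rho_n)$ is uniformly integrable.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are sets $E_n$ with $m(E_n)\to0$ and $\int_{E_n}|\rho_n|\,dm\ge\delta>0$. Let $u_n$ be given by Lemma \ref{cutoff} for $E_n$ and $\lambda=1$. Choose $f_n\in B_{H^\infty}$ with $\langle f_n,y_n\rangle=\|y_n\|$. Lemma \ref{hump} applies to $F_n=f_n(1-u_n)$, so
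\[\|\rho_n\|_1=\re\int f_nu_n\rho_n\,dm+o(1)\le\|\rho_n\|_1-(1-e^{-1})\delta+o(1),\]
which is impossible.
\end{proof}

The next lemma allows us to take weak limits of products. It is the only step that depends on the order structure of $\Z$.

\begin{lem}\label{products}
Let $f_n\to g$ weak$^*$ in $H^\infty$ and $a_n\to a$ weakly in $L^1$. If $a_n-a\in H^1_0$ for every $n$, then $f_n^2a_n\to g^2a$ weakly in $L^1$.
\end{lem}

\begin{proof}
Each Taylor coefficient of $f_n^2$ is a fixed polynomial in finitely many Taylor coefficients of $f_n$. Hence $f_n^2\to g^2$ weak$^*$, and so $f_n^2a\to g^2a$ weakly.

Put $h_n=a_n-a$. The sequence $(f_n^2h_n)$ is bounded and uniformly integrable. Its $k$-th Fourier coefficient vanishes for $k\le0$, and for $k\ge1$ it equals
\[\sum_{j=1}^k\widehat{f_n^2}(k-j)\,\widehat{h_n}(j),\]
which tends to $0$. Thus $0$ is the only weak cluster point of $(f_n^2h_n)$, and this sequence is weakly null.
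\end{proof}

\begin{thm}\label{main}
The space $L^1/H^1_0$ has weak normal structure. In particular, it has the w-FPP.
\end{thm}

\begin{proof}
Suppose that $X$ fails weak normal structure. Then there is a weakly compact convex set $K$ of diameter $1$ such that $\sup_{y\in K}\|x-y\|=1$ for every $x\in K$. By the lemma of Brodski\u{\i} and Milman (see \cite[Chapter~4]{GK}), $K$ contains a sequence $(x_n)$ with
\[\dist\big(x_{n+1},\conv\{x_1,\ldots,x_n\}\big)\to1.\]
Passing to a subsequence and translating, we may assume that $x_n\to0$ weakly. Note that $\|x_n-x\|\to1$ for every $x$ in the closed convex hull of the sequence.

Let $z=\sum_k2^{-k}x_k$ and choose $f_n\in B_{H^\infty}$ with $\langle f_n,x_n-z\rangle=\|x_n-z\|$. The numbers $\re\langle f_n,x_n-x_k\rangle$ are at most $1$, and their average with weights $2^{-k}$ tends to $1$. Therefore
\begin{equation}\label{norming}
\lim_n\re\langle f_n,x_n-x_k\rangle=1\qquad\text{for every }k\in\N.
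\end{equation}
After passing to another subsequence, which preserves \eqref{norming}, we have $f_n\to g$ weak$^*$ for some $g\in B_{H^\infty}$. Subtracting two instances of \eqref{norming} gives $\re\langle g,x_k-x_1\rangle=0$ for every $k$. Since $(x_k)$ is weakly null,
\begin{equation}\label{zero}
\re\langle g,x_1\rangle=0.
\end{equation}

For $n,k\in\N$, choose $\rho_{n,k}\in L^1$ with
\[[\rho_{n,k}]=x_n-x_k\qquad\text{and}\qquad\|\rho_{n,k}\|_1\le\|x_n-x_k\|+\frac1{n+k}.\]
Lemma \ref{lift} applies to any enumeration of the pairs $(n,k)$, so the bounded family $W=\{\rho_{n,k}\colon n,k\in\N\}$ is uniformly integrable.

We first show that
\begin{equation}\label{reflect}
\lim_n\big\|f_n^2\rho_{n,k}-\overline{\rho_{n,k}}\big\|_1=0\qquad\text{for every }k\in\N.
\end{equation}
Fix $k$ and write $\rho_{n,k}=|\rho_{n,k}|\overline{\omega_n}$ with $|\omega_n|=1$. Since $|f_n-\omega_n|^2\le2-2\re(f_n\overline{\omega_n})$, it follows from \eqref{norming} that
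\[\int|f_n-\omega_n|^2|\rho_{n,k}|\,dm\le2\|\rho_{n,k}\|_1-2\re\langle f_n,x_n-x_k\rangle\longrightarrow0.\]
Moreover,
\[\big|f_n^2\rho_{n,k}-\overline{\rho_{n,k}}\big|=|f_n^2-\omega_n^2||\rho_{n,k}|\le2|f_n-\omega_n||\rho_{n,k}|,\]
so \eqref{reflect} follows by the Cauchy--Schwarz inequality.

Next we show that all the differences $x_1-x_k$ have representatives supported on the set $E=\{|g|=1\}$. Fix $k$ and put $a_n=\rho_{n,k}-\rho_{n,1}$. Along a subsequence, $(a_n)$ converges weakly to some $d_k\in L^1$. As $[a_n]=x_1-x_k$ for all $n$, we have $[d_k]=x_1-x_k$ and $a_n-d_k\in H^1_0$. Along this subsequence, $f_n^2a_n\to g^2d_k$ weakly by Lemma \ref{products}, and $f_n^2a_n\to\overline{d_k}$ weakly by \eqref{reflect}. Hence
\[g^2d_k=\overline{d_k}.\]
Taking absolute values shows that $d_k=0$ almost everywhere outside $E$. Furthermore, the sequence $(d_k)$ lies in the weak closure of $W-W$, so it is bounded and uniformly integrable.

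On $E$, the functions $f_n$ converge to $g$ in measure, because
\[\int_E|f_n-g|^2\,dm\le2\re\int_E(1-f_n\overline g)\,dm\longrightarrow0.\]
By uniform integrability,
\[\langle f_n-g,x_1-x_n\rangle=\int_E(f_n-g)\,d_n\,dm\longrightarrow0.\]
However, $\re\langle f_n,x_1-x_n\rangle\to-1$ by \eqref{norming}, while $\re\langle g,x_1-x_n\rangle\to0$ by \eqref{zero}. This contradiction proves that $X$ has weak normal structure, and Kirk's theorem gives the w-FPP.
\end{proof}

Our argument does not extend as it stands to several variables. On the bidisc, for instance, $z\overline w^{\,2n}$ is a weakly null sequence annihilating $H^\infty$, and its product with $(w^n)^2$ is $z$. Thus Lemma \ref{products} fails there.

\begin{prob}
Do the preduals of $H^\infty$ on the polydisc and on the Euclidean ball of $\mathbb{C}^n$, $n\ge2$, have the w-FPP?
\end{prob}

\section{The w-FPP fails on all other groups with ordered dual}

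Let $\Gamma\neq\{0\}$ be a totally ordered discrete abelian group, written additively, and let $G$ be its dual group with Haar probability measure. The group $G$ is compact and connected, since $\Gamma$ is torsion-free. Set
\[H^1_0(G)=\big\{h\in L^1(G)\colon\widehat h(\gamma)=0\text{ for all }\gamma\le0\big\}.\]
The dual of $L^1(G)/H^1_0(G)$ is the algebra $H^\infty(G)$ of bounded functions with spectrum in $\{\gamma\ge0\}$.

We begin with a criterion that is valid in any Banach space. The map $T$ in its proof is Alspach's isometry \cite{Als}, written in different coordinates. The point is that $T$ remains fixed point free after composition with a Markov operator that almost fixes functions of remote coordinates.

\begin{prop}\label{criterion}
Let $X$ be a Banach space and $\Omega$ a non-atomic probability space. Let $J\colon L^1_\R(\Omega)\to X$ and $Q\colon X\to L^1_\R(\Omega)$ be contractions such that $QJ$ is a Markov operator. If there is a weakly null sequence $(s_n)$ of $\{-1,1\}$-valued functions with $\|QJs_n-s_n\|_1\to0$, then $X$ fails the w-FPP.
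\end{prop}

\begin{proof}
We first choose independent $\{-1,1\}$-valued functions $r_j$ with mean zero such that $\|QJr_j-r_j\|_1\le8^{-j}$. Suppose that $r_1,\ldots,r_{j-1}$ have been chosen. The integral of $s_n$ over each atom of the finite algebra that they generate tends to $0$. For large $n$, we can therefore make all these integrals vanish by changing the sign of $s_n$ on a set of arbitrarily small measure. The modified function serves as $r_j$.

Restrict $J$ to the functions that are measurable with respect to $(r_j)$, and compose $Q$ with the corresponding conditional expectation. We may thus assume that $\Omega=\{-1,1\}^\N$ with the uniform product measure, that the $r_j$ are the coordinate functions, and that $D=QJ$ is a Markov operator with $\|Dr_j-r_j\|_1\le8^{-j}$.

For $k\ge0$, let $W_k$ be the set of $\{-1,1\}$-valued functions that depend only on the coordinates with index greater than $k$. We claim that
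\begin{equation}\label{tail}
\|Dw-w\|_1\le\sum_{j>k}8^{-j}\qquad\text{for every }w\in W_k.
\end{equation}
By density, we may assume that $w$ depends only on the coordinates $k+1,\ldots,n$. For $s\in\{-1,1\}^n$, let $1_s$ be the indicator of the corresponding cylinder. The numbers $\kappa(s,t)=\int1_s\,D1_t$ are non-negative and sum to $1$. Since $|Dw|\le1=|w|$, we have
\[\|Dw-w\|_1=1-\int w\,Dw=\sum_{s,t}\kappa(s,t)\big(1-w(s)w(t)\big).\]
The same identity holds for $r_{k+1},\ldots,r_n$. Now \eqref{tail} follows from the inequality
\[1-w(s)w(t)\le\sum_{j=k+1}^n(1-s_jt_j).\]

Let $\sigma$ be the left shift on $\Omega$. For $h\in L^1_\R(\Omega)$ with $|h|\le1$, define
\[Th=h\circ\sigma+r_1\big(1-|h\circ\sigma|\big).\]
Then $|Th|\le1$ and $\int Th=\int h$. If $|h|=1$, then $Th=h\circ\sigma$. Averaging over the first coordinate and using $|\alpha+\beta|+|\alpha-\beta|=2\max\{|\alpha|,|\beta|\}$, we obtain
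\[\|Th-Th'\|_1=\|h-h'\|_1\qquad\text{and}\qquad\|Th\|_1=\int\max\{|h|,1-|h|\}\ge\frac12.\]

The set $C=\{h\in L^1_\R(\Omega)\colon|h|\le1,\ \int h=0\}$ is weakly compact, convex, and invariant under $T$ and $D$. Hence $J(C)$ is a weakly compact convex subset of $X$, and
\[S(x)=J\big(T(Qx)\big)\]
defines a nonexpansive self-map of $J(C)$. We show that $S$ has no fixed point.

Suppose that $Sx=x$, and put $h=T(Qx)\in C$. Then $Jh=x$, so $Dh=Qx$ and $h=T(Dh)$. In particular, $\|h\|_1\ge1/2$. Choose $w_0\in W_0$ with $hw_0=|h|$, and set $w_k=w_0\circ\sigma^k\in W_k$. We have $\|h-w_0\|_1=1-\|h\|_1\le1/2$. By \eqref{tail},
\[\|h-w_{k+1}\|_1=\|T(Dh)-Tw_k\|_1=\|Dh-w_k\|_1\le\|h-w_k\|_1+\sum_{j>k}8^{-j}.\]
Consequently, for every $k$,
\[\|h-w_k\|_1\le\frac12+\sum_{j\ge1}j8^{-j}=\frac12+\frac8{49}<1.\]
On the other hand, $\sigma$ is mixing and $\int h=0$, so
\[\|h-w_k\|_1=1-\int h\,(w_0\circ\sigma^k)\longrightarrow1.\]
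This is a contradiction.
\end{proof}

\begin{thm}\label{groups}
The space $L^1(G)/H^1_0(G)$ has the w-FPP if and only if $\Gamma$ is isomorphic to $\Z$.
\end{thm}

\begin{proof}
The group $\Z$ has only two total group orders, and they are interchanged by $n\mapsto-n$. Hence the sufficiency is Theorem \ref{main}.

Assume that $\Gamma$ is not isomorphic to $\Z$. We will find $\chi\in\Gamma$, distinct non-zero elements $\gamma_n\in\Gamma$, and a positive definite function $\varphi$ on $\Gamma$ with $\varphi(0)=1$ such that
\begin{equation}\label{pd}
\varphi(\gamma)=0\ \text{ for }\gamma>\chi,\qquad\lim_n\varphi(k\gamma_n)=1\ \text{ for every }k\in\Z.
\end{equation}
If the order is not archimedean, there are $\alpha>0$ and $\chi$ with $n\alpha<\chi$ for all $n\in\N$. In this case, take $\gamma_n=n\alpha$ and let $\varphi$ be the indicator of the subgroup $\Z\alpha$. If the order is archimedean, then by H\"older's theorem we may regard $\Gamma$ as an ordered subgroup of $\R$. It is dense, because it is not cyclic. In this case, take any $\chi>0$, any distinct non-zero $\gamma_n$ tending to $0$ in $\R$, and $\varphi(\gamma)=\max\{1-|\gamma|/\chi,0\}$.

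By Bochner's theorem, $\varphi=\widehat\mu$ for a probability measure $\mu$ on $G$. Regarding $\chi$ as a character of $G$, define
\[Jh=[\overline\chi h]\quad\text{for }h\in L^1_\R(G),\qquad Q[\rho]=\re\big(\mu*(\chi\rho)\big)\quad\text{for }\rho\in L^1(G).\]
If $\rho\in H^1_0(G)$, then the spectrum of $\chi\rho$ lies in $\{\gamma>\chi\}$, so $\mu*(\chi\rho)=0$ by \eqref{pd}. Thus $Q$ is well defined. Both maps are contractions, and $QJh=\mu*h$ is a Markov operator. The Haar measure is non-atomic, since $G$ is infinite.

Let $s\colon\T\to\{-1,1\}$ be the sign of the real part, and put $s_n=s\circ\gamma_n$. As $G$ is connected, each character $\gamma_n$ maps the Haar measure to $m$. Hence $s_n$ has Fourier coefficient $\widehat s(k)$ at $k\gamma_n$ for $k\neq0$, and no other non-zero coefficients. For fixed $k\ne0$ the elements $k\gamma_n$ are distinct, so $(s_n)$ is weakly null in $L^2(G)$, and therefore in $L^1(G)$. Finally, by \eqref{pd} and dominated convergence,
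\[\|\mu*s_n-s_n\|_2^2=\sum_{k\ne0}|\widehat s(k)|^2\,|\varphi(k\gamma_n)-1|^2\longrightarrow0.\]
Proposition \ref{criterion} now shows that $L^1(G)/H^1_0(G)$ fails the w-FPP.
\end{proof}

\begin{rem}
If $\Gamma$ is a dense subgroup of $\R$, then $L^1(G)/H^1_0(G)$ is smooth, and so contains no isometric copy of $L^1_\R[0,1]$. Indeed, Lemmas \ref{cutoff}--\ref{lift} hold on $G$ with the same proofs, using the conjugation operator on $L^2(G)$. By Lemma \ref{lift}, every non-zero coset has a representative $\rho$ of minimal norm. Any norming functional equals $\overline\rho/|\rho|$ on $\{\rho\ne0\}$. For archimedean orders, a non-zero function in $H^\infty(G)$ cannot vanish on a set of positive measure \cite{HL}. Hence the norming functional is unique.
\end{rem}

\section{Lipschitz-free spaces with the w-FPP have the Schur property}

For a pointed metric space $(M,d)$, let $\Lip_0(M)$ be the space of real Lipschitz functions vanishing at the base point, normed by the Lipschitz constant. Its predual $\mathcal F(M)$, the \emph{Lipschitz-free space}, is the closed span of the evaluations $\delta_p$, $p\in M$. It does not change when $M$ is completed. The space $M$ is \emph{purely $1$-unrectifiable} if it contains no bi-Lipschitz copy of a compact subset of $\R$ with positive Lebesgue measure $\lambda$.

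The embedding in the next lemma is the one used by Godard \cite{God} for subsets of the line. To make it isometric on a curve, we remove a small proportion of the curve at every scale. A Cantor set of a similar kind was used on the circle in \cite{CGMR}, in a problem on norm attainment.

\begin{lem}\label{fragment}
If a metric space $M$ is not purely $1$-unrectifiable, then $\mathcal F(M)$ contains an isometric copy of $L^1_\R[0,1]$.
\end{lem}

\begin{proof}
Let $N\subseteq M$ be a bi-Lipschitz image of a compact subset of $\R$ of positive measure. Embed $M$ isometrically in a Banach space, extend the parametrization of $N$ affinely over the gaps, and reparametrize by arc length. This gives a $1$-Lipschitz curve $\gamma$ whose image contains $N$ and which satisfies
\[\lim_{s\to t}\frac{d(\gamma(s),\gamma(t))}{|s-t|}=1\]
for almost every $t$ (see \cite[Chapter~4]{AT}). The set $\gamma^{-1}(N)$ has positive measure, because $N$ has positive Hausdorff $1$-measure.

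Put $c_k=2^{-k-2}$ for $k\ge1$. By Egorov's theorem, there are a compact set $E\subseteq\gamma^{-1}(N)$ of positive measure and numbers $\ell_k$ strictly decreasing to $0$ such that
\[d(\gamma(s),\gamma(t))\ge(1-c_k)|s-t|\qquad\text{whenever }s,t\in E\text{ and }|s-t|\le\ell_k.\]
Shrinking $E$, we may assume that $\diam E\le\ell_1$.

Let $V_k$ be a translate of $(0,2c_k\ell_{k+1})+\ell_{k+1}\Z$. Averaging over all translates shows that we can choose it with $\lambda(E\cap V_k)\le2c_k\lambda(E)$. The compact set $A=E\setminus\bigcup_kV_k$ then has measure at least $\lambda(E)/2$.

Given $s<t$ in $A$, choose $k$ with $\ell_{k+1}<t-s\le\ell_k$. The interval $[s,t]$ contains at least $(t-s)/(2\ell_{k+1})$ non-overlapping intervals of length $\ell_{k+1}$, so $\lambda(V_k\cap[s,t])\ge c_k(t-s)$. Hence
\begin{equation}\label{thin}
\lambda(A\cap[s,t])\le(1-c_k)(t-s)\le d(\gamma(s),\gamma(t))\le t-s.
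\end{equation}

For $f\in\Lip_0(M)$, extend $f\circ\gamma|_A$ affinely over the gaps of $A$, and let $Rf$ be the restriction to $A$ of the derivative of this extension. Then $R\colon\Lip_0(M)\to L^\infty_\R(A)$ is a contraction. For $s<t$ in $A$,
\[\int_{A\cap[s,t]}Rf\,d\lambda=\Big\langle f,\ \delta_{\gamma(t)}-\delta_{\gamma(s)}-\sum_{(a,b)}\big(\delta_{\gamma(b)}-\delta_{\gamma(a)}\big)\Big\rangle,\]
where the sum runs over the gaps of $A$ in $[s,t]$ and converges absolutely in $\mathcal F(M)$. The indicators of the sets $A\cap[s,t]$ span a dense subspace of $L^1_\R(A)$. Therefore $R=J^*$ for a contraction $J\colon L^1_\R(A)\to\mathcal F(M)$.

Let $\zeta\in L^\infty_\R(A)$ with $|\zeta|\le1$. By \eqref{thin}, the formula
\[f(\gamma(t))=\int_{A\cap(-\infty,t]}\zeta\,d\lambda,\qquad t\in A,\]
defines a $1$-Lipschitz function on $\gamma(A)$. Extending it to $M$ by McShane's theorem and subtracting a constant, we obtain $f\in B_{\Lip_0(M)}$ with $Rf=\zeta$. Thus $J^*$ maps the unit ball onto the unit ball, and $J$ is an isometric embedding. It remains to note that $L^1_\R(A)$ is isometric to $L^1_\R[0,1]$.
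\end{proof}

\begin{thm}\label{free}
For a complete metric space $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is purely $1$-unrectifiable;
\item $\mathcal F(M)$ has the Schur property;
\item $\mathcal F(M)$ has weak normal structure;
\item $\mathcal F(M)$ has the w-FPP;
\item $\mathcal F(M)$ contains no isometric copy of $L^1_\R[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (2) is part of \cite[Theorem~C]{AGPP}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) hold in every Banach space, and (4)$\Rightarrow$(5) is Alspach's theorem. Lemma \ref{fragment} gives (5)$\Rightarrow$(1).
\end{proof}

\end{document}
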